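\documentclass[prb,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Exponential Damping of the Confined Modes of 1D Condensates in an Optical Lattice without Landau or Beliaev Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damping of the collective modes of $N$ bosons with repulsive contact interaction in a one-dimensional harmonic trap and an optical lattice. Analytical rates for this system have been obtained by assigning a width to the discrete Bogoliubov levels. We show that, for almost all values of the laser intensity and of the non-linear parameter, no Landau or Beliaev process conserves energy, so that those rates vanish with the assumed width. The modes are damped nevertheless. Starting from the $N$-body Hamiltonian and the canonical ensemble, we derive the correlation function of each mode in the mean-field limit, for temperatures $1\ll k_BT/\hbar\omega_0\le N^{\kappa}$, where $\omega_0$ is the trap frequency and $\kappa>0$ is a small constant. Its limiting envelope decays exponentially at long times, with the rate $\gamma_p=(\pi k_BT/2\hbar\omega_0)\,|\partial\omega_p/\partial N|$. This law has no adjustable parameter and holds to all orders in the non-linear parameter and in the laser intensity. It originates in the non-Gaussian fluctuations of the condensate population. The dipole mode, which is undamped without the lattice, acquires a rate linear in the laser intensity.
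\end{abstract}

\maketitle

\section{Introduction}

The lifetime of a collective mode is among the most direct probes of the interactions between the excitations of a Bose-Einstein condensate. Since the first measurements,~\cite{Mewes,Jin} it has usually been attributed to Beliaev and Landau processes. Their rates have been calculated for homogeneous gases,~\cite{Beliaev,PS,DP} for three-dimensional traps,~\cite{Fedichev} and for condensates in a lattice.~\cite{Arahata} One-dimensional (1D) traps have also been studied by stochastic field simulations.~\cite{Ruostekoski,Bayocboc} For a 1D condensate in a harmonic trap and an optical lattice, Trallero-Giner \textit{et al.}~\cite{TG} obtained analytical rates, linear in the temperature $T$ in the thermal regime. Their calculation is perturbative in the non-linear term and in the laser intensity. Because the spectrum is discrete, it also replaces energy conservation by a Lorentzian of width $\varepsilon$, which the theory does not determine.

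A discrete spectrum allows a different mechanism, the dephasing of a mode whose frequency fluctuates. It was proposed for fluctuations of the number of quanta in the mode and of the number of atoms,~\cite{Pit,Graham} and has an analogue for the condensate phase.~\cite{Sinatra} The work closest to ours is that of Kuklov and Chencinski.~\cite{KC} They assumed an energy quadratic in the quasiparticle populations, averaged over these populations, and found a Gaussian decay in an isotropic three-dimensional trap. On the rigorous side, the Bogoliubov spectrum~\cite{GS,LNSS} and its corrections in $1/N$~\cite{BPS} are known at fixed excitation energy, the latter for potentials less singular than the contact one. These results do not give a damping rate.

In this work we derive the decay from the many-body dynamics, at temperatures that may grow as a power of $N$. We find that the envelope of the mode of frequency $\omega_p$ has an exponential tail, with the rate
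\begin{equation}
\gamma_p=\frac{\pi}{2}\,\frac{k_BT}{\hbar\omega_0}\left|\frac{\partial\omega_p}{\partial N}\right| ,
\label{rate}
\end{equation}
where the derivative is taken at fixed coupling constant $g_1$. The damping is thus fixed by the zero-temperature Bogoliubov spectrum alone. To our knowledge, Eq.~(\ref{rate}) has not been obtained before, even heuristically.

The system is that of Ref.~[\onlinecite{TG}], with the Hamiltonian
\begin{equation}
H_N=\sum_{j=1}^N\left[\frac{p_j^2}{2m}+V_{ext}(x_j)\right]+g_1\sum_{j<k}\delta(x_j-x_k),\qquad
V_{ext}=\frac12m\omega_0^2x^2-V_L\cos^2\frac{2\pi x}{d}.
\label{HN}
\end{equation}
Here $m$ is the atomic mass, $V_L$ the laser intensity and $d$ the laser wavelength.

\section{Theoretical background}

We set $\hbar=m=\omega_0=k_B=1$, so that $V_{ext}=x^2/2-V_0\cos^2\alpha x$, and define
\[
\Lambda=g_1(N-1),\qquad \lambda=(N-1)^{-1/2}.
\]
The parameters $\alpha>0$, $V_0$ and $\Lambda>0$ are kept fixed as $N\to\infty$, and none of them is assumed small. The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of $N$, $T$ and the running mode indices. The constant may depend on the parameters and on the mode $p$ under study.

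Let $h_0=(-\partial_x^2+x^2)/2$, with eigenfunctions $\phi_n$. The normalized Gross-Pitaevskii ground state $\psi_0$ is positive and even, and has Gaussian decay. It solves $L_-\psi_0=0$, where
\[
L_-=-\tfrac12\partial_x^2+V_{ext}+\Lambda\psi_0^2-\mu,\qquad L_+=L_-+2\Lambda\psi_0^2 .
\]
Let $P_\perp$ project orthogonally to $\psi_0$, let $a_x$ be the field of the atoms in that subspace, and let $\mathcal N$ be their number. Up to a constant, $H_N$ is unitarily equivalent to
\begin{equation}
\mathbb H=H_0+\lambda H_3+\lambda^2H_4+R ,
\label{expansion}
\end{equation}
where $H_0$, $H_3$ and $H_4$ are quadratic, cubic and quartic in the field, and $R$ is of order $\lambda^3$ (Appendix~\ref{app:many}).

\subsection{Bogoliubov excitations}

The substitution $a_x=\sum_{q\ge1}[u_q(x)b_q+v_q(x)b_q^\dagger]$ gives $H_0=\sum_q\omega_qn_q$, with $n_q=b_q^\dagger b_q$. The amplitudes are real and orthogonal to $\psi_0$, and with $\mathcal K=\Lambda P_\perp\psi_0^2P_\perp$ they obey
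\begin{equation}
(L_-+\mathcal K)u_q+\mathcal Kv_q=\omega_qu_q,\qquad
(L_-+\mathcal K)v_q+\mathcal Ku_q=-\omega_qv_q .
\label{BdG}
\end{equation}
They are normalized by $\langle u_q|u_{q'}\rangle-\langle v_q|v_{q'}\rangle=\delta_{qq'}$ and satisfy $\langle u_q|v_{q'}\rangle=\langle v_q|u_{q'}\rangle$. Odd modes carry the labels $q=1,3,\dots$ and even modes $q=2,4,\dots$, in increasing order of frequency. We write $f_q=1/(e^{\omega_q/T}-1)$.

On the $N$-particle space, $b_p$ is represented by $N^{-1/2}[a^\dagger(\psi_0)a(u_p)-a^\dagger(v_p)a(\psi_0)]$. The damping is described by
\begin{equation}
G_p(t)=\frac{\langle b_p(t)\,b_p^\dagger\rangle}{\langle b_p\,b_p^\dagger\rangle},
\label{G}
\end{equation}
where both the evolution and the canonical average are those of the full Hamiltonian $H_N$.

The indices $i,j,k,l,r$ will run over the non-zero integers, with $b_{-q}=b_q^\dagger$, $\omega_{-q}=-\omega_q$, $u_{-q}=v_q$ and $v_{-q}=u_q$. Replace the field by the classical function $w=\sum_iu_ib_i$, $\bar w=\sum_iv_ib_i$. The highest-degree parts of $H_3$ and $H_4$ then become
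\begin{equation}
\mathcal E_3=\Lambda\!\int\!\psi_0(w+\bar w)|w|^2-\varrho F,\qquad
\mathcal E_4=\frac\Lambda2\!\int\!|w|^4-\varrho J+\frac{\Lambda I}{2}\varrho^2,
\label{symbols}
\end{equation}
where
\[
I=\int\psi_0^4,\quad \varrho=\int|w|^2,\quad F=\Lambda\!\int\!\psi_0^3(w+\bar w),\quad J=\Lambda\!\int\!\psi_0^2\left(2|w|^2+{\rm Re}\,w^2\right).
\]
We denote by $F_i$, $\varrho_{ij}$, $J_{ij}$, $A_{ijk}$ and $D_{ijkl}$ the derivatives of $F$, $\varrho$, $J$, $\mathcal E_3$ and $\mathcal E_4$ with respect to the $b$'s. They are real and symmetric, and unchanged when all indices change sign. The last two are the three- and four-phonon vertices.

\subsection{Level spacing of the excited states}

The distance of the mode $p$ from the three- and four-phonon resonances is
\begin{equation}
\Delta_p=\inf\left\{|\omega_p-\omega_i-\omega_j|,\ |\omega_p-\omega_i-\omega_j-\omega_k|\right\},
\label{gap}
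\end{equation}
where the triples $(i,j,k)$ that are permutations of $(p,r,-r)$ are omitted. Although infinitely many modes are involved, Appendix~\ref{app:levels} proves the following for every $\alpha>0$.
\begin{itemize}
\item[(i)] For almost every pair $(V_0,\Lambda)$, one has $\Delta_q>0$ for all $q\ge1$.
\item[(ii)] For $V_0=0$ and all but countably many $\Lambda$, one has $\Delta_q>0$ for all $q\ge2$.
\end{itemize}
We call the parameters \textit{non-resonant} if the conclusion of (i) or (ii) holds. In that case no Beliaev or Landau transition lies on the energy shell. By the vertex bound (\ref{Abound}), golden-rule sums broadened by a Lorentzian of width $\varepsilon$ are then $O(\varepsilon)$ at any fixed temperature.

\section{Decay rate}

Off the energy shell, the cubic and quartic terms make the frequency of the mode $p$ depend on the populations $n_q$. With $m_q=1+\delta_{pq}$, the coefficients of this dependence are
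\begin{equation}
\chi_{pq}=\frac1{m_q}\left\{D_{-p,p,q,-q}+\sum_r{\rm sgn}(r)\left[\frac{A_{-p,-q,r}^2}{\omega_p+\omega_q-\omega_r}+\frac{A_{-p,q,r}^2}{\omega_p-\omega_q-\omega_r}-\frac{A_{-p,p,r}A_{-q,q,r}}{\omega_r}\right]\right\}.
\label{chi}
\end{equation}
We introduce the scaled time, the shifted frequency and the envelope,
\begin{equation}
\tau=\lambda^2Tt,\qquad \Omega_p=\omega_p+\lambda^2\sum_qm_q\chi_{pq}f_q,\qquad
\Phi_p(\tau)=\prod_{q\ge1}\left[\frac{e^{i\tau y_q}}{1+i\tau y_q}\right]^{m_q},\quad y_q=\frac{\chi_{pq}}{\omega_q}.
\label{Phi}
\end{equation}

\textbf{Main result.} \textit{There is an absolute constant $\kappa>0$ with the following property. Let the parameters be non-resonant, and fix a mode $p$ (with $p\ge2$ if $V_0=0$). Let $N\to\infty$ and $T\to\infty$ with $T\le N^\kappa$. Then, for every $s>0$,}
\begin{equation}
\sup_{|\tau|\le s}\left|e^{i\Omega_pt}G_p(t)-\Phi_p(\tau)\right|\to0 .
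\label{main1}
\end{equation}
\textit{Moreover, as $\tau\to\infty$,}
\begin{equation}
\ln|\Phi_p(\tau)|=-\frac\pi2\left|\Lambda\,\partial_\Lambda\omega_p\right|\tau+O(\tau^{2/3})=-\gamma_pt+O(\tau^{2/3}),
\label{main2}
\end{equation}
\textit{with $\gamma_p$ given by Eq.~(\ref{rate}). If $\gamma_p\neq0$, the remainder is $O(\tau^{1/2})$.}

The second form of Eq.~(\ref{main2}) follows from $\lambda^2\Lambda\,\partial_\Lambda=\partial_N$. The derivation occupies the next three subsections, with the estimates given in the Appendices.

\subsection{Virtual Beliaev and Landau processes}

For $r>0$, the first two fractions in Eq.~(\ref{chi}) describe the virtual Landau process $p+q\to r$ and the virtual Beliaev process $p\to q+r$. Since $\Delta_p>0$, such processes can be absorbed into a dressed operator $B_p=b_p+O(\lambda)$. Appendix~\ref{app:motion} shows that, on the thermally occupied states,
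\begin{equation}
i\dot B_p=\omega_pB_p+\lambda^2X_pb_p+o(\lambda^2),\qquad X_p=\sigma_p+\sum_q\chi_{pq}n_q,
\label{motion}
\end{equation}
where $\sigma_p$ is real and bounded.

The central property of the coefficients, proved in Appendix~\ref{app:matrix}, is
\begin{equation}
\chi_{pq}=-\Lambda\,\partial_\Lambda\omega_p+O(q^{-1/2}),\qquad q\to\infty .
\label{limit}
\end{equation}
A highly excited quasiparticle is an atom that spends almost all its time outside the condensate. It affects the mode only by being absent from the condensate, and so it shifts the frequency by $-\partial\omega_p/\partial N$, whatever its energy.

\subsection{Thermal dephasing}

Equation~(\ref{motion}) implies that any fixed set of populations $n_1,\dots,n_Q$ is almost conserved for $|\tau|\le s$. We need no such property for the higher modes, where resonances may accumulate. Their contribution to $X_p$ has variance $\sum_{q>Q}\chi_{pq}^2f_q(f_q+1)\lesssim T^2/Q$, and the Gibbs state is stationary. They therefore change the phase by $O(sQ^{-1/2})$, however they evolve. The use of invariant measures to control such terms is familiar for classical fields.~\cite{BMT}

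Appendix~\ref{app:motion} turns this argument into the following estimate. For $Q\ge p$, $1\le T\le N^\kappa$ and $|\tau|\le s$,
\begin{equation}
\left|e^{i(\Omega_p+\lambda^2\sigma_p)t}G_p(t)-\prod_{q\le Q}\left[\frac{e^{i\theta_qf_q}}{1+f_q(1-e^{-i\theta_q})}\right]^{m_q}\right|\le\frac{Cs}{\sqrt Q}+o(1).
\label{finiteQ}
\end{equation}
Here $\theta_q=\chi_{pq}\tau/T$, the constant $C$ does not depend on $Q$ or $s$, and $o(1)$ tends to zero uniformly as $N\to\infty$ at fixed $Q$ and $s$. A product of this type was written in Ref.~[\onlinecite{KC}] for the model energy assumed there.

Now let $T\to\infty$. Then $\lambda^2\sigma_pt\to0$ and $\theta_qf_q\to\tau y_q$, so each factor tends to the corresponding factor of $\Phi_p$. The product $\Phi_p$ converges uniformly for $|\tau|\le s$, because $y_q\lesssim1/q$ in modulus. Letting $Q\to\infty$ proves Eq.~(\ref{main1}).

\subsection{Long-time behavior}

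Put $y=-\Lambda\partial_\Lambda\omega_p$. Equation~(\ref{limit}) and $\omega_q=q+O(1)$ give $y_q=y/q+O(q^{-3/2})$. We compare the two sums
\begin{equation}
-2\ln|\Phi_p|=\sum_qm_q\ln(1+\tau^2y_q^2),\qquad
\sum_q\ln\left(1+\frac{\tau^2y^2}{q^2}\right)=\ln\frac{\sinh\pi y\tau}{\pi y\tau}.
\label{sums}
\end{equation}
If $y\ne0$, choose $q_0>p$ such that $|qy_q/y-1|\le1/2$ for $q\ge q_0$. The terms of the two sums differ by $O(\ln\tau)$ for $q<q_0$, by $O(q^{-1/2})$ for $q_0\le q\le\tau$, and by $O(\tau^2q^{-5/2})$ for $q>\tau$. The total difference is $O(\tau^{1/2})$, while the second sum is $\pi|y|\tau+O(\ln\tau)$.

If $y=0$, the first sum is bounded by a multiple of $\sum_q\ln(1+C\tau^2q^{-3})=O(\tau^{2/3})$. This proves Eq.~(\ref{main2}).

\section{Discussion of the results and conclusions}

Two kinds of consequences follow: a) the form of the decay and its temperature dependence, and b) explicit rates as functions of the laser intensity.

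The envelope $\Phi_p$ is the characteristic function of $-\sum_qy_q(e_q-1)$, where the $e_q$ are independent exponential variables of mean one and the mode $p$ is counted twice. If one keeps only $y_q=y/q$, its modulus is $|\Gamma(1+iy\tau)|$. This corresponds to the Gumbel law, which is known to describe the condensate population of the ideal gas in a 1D harmonic trap.~\cite{Suto,Giraud} A second-order cumulant expansion, as in Ref.~[\onlinecite{KC}], gives only the initial Gaussian decay. The exponential tail arises because the number of modes that have dephased grows linearly in time.

The rate is linear in $T$, as in Ref.~[\onlinecite{TG}], but its coefficient is now determined. Equation~(\ref{limit}) also gives the thermal shift,
\[
\Omega_p-\omega_p=-T\ln T\;\partial\omega_p/\partial N+O(T/N).
\]

In the unit $\gamma^{(0)}=4\pi g_1/\hbar l_0$ of Ref.~[\onlinecite{TG}], with $l_0=\sqrt{\hbar/m\omega_0}$, the rate is $\gamma_p=\gamma^{(0)}T|\partial_\Lambda\omega_p|/8$. Without the lattice, Eq.~(\ref{weak}) gives at weak coupling
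\begin{equation}
\frac{\gamma_p}{\gamma^{(0)}}=\frac{T}{8\sqrt{2\pi}}\left[1-2\binom{2p}{p}4^{-p}+O(\Lambda)\right].
\label{weakrate}
\end{equation}
The bracket equals $1/4$ for the breathing mode. For the dipole mode $\omega_1=1$ at every $\Lambda$, and Eq.~(\ref{rate}) gives zero, as Kohn's theorem requires.

The lattice removes this protection. Differentiating the Gross-Pitaevskii equation gives $L_+\psi_0'=-V_{ext}'\psi_0$, and one also has $L_-(x\psi_0)=-\psi_0'$. Hence
\[
\omega_1^2\,\langle u_1+v_1|x\psi_0\rangle=\langle u_1+v_1|V_{ext}'\psi_0\rangle .
\]
Since $u_1+v_1\propto\psi_0'$ at $V_0=0$, we obtain $\omega_1=1+\alpha^2V_0\int\psi_0^2\cos2\alpha x\,dx+O(V_0^2)$. For any $\Lambda$, therefore,
\begin{equation}
\frac{\gamma_1}{\gamma^{(0)}}=\frac{T}{8}\left[\alpha^2|V_0|\left|\partial_\Lambda\!\int\!\psi_0^2\cos2\alpha x\,dx\right|_{V_0=0}+O(V_0^2)\right].
\label{dipole}
\end{equation}
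The dipole rate is of first order in the laser intensity, whereas a rate built from a squared lattice matrix element would be of second order. At $\Lambda=0$ we have $\partial_\Lambda\psi_0=-\sum_{n\ge1}\langle\phi_n|\phi_0^3\rangle\phi_n/n$, so the derivative in Eq.~(\ref{dipole}) is
\[
-\frac{e^{-\alpha^2}}{\sqrt{2\pi}}\sum_{n\ge1}\frac{(\alpha^2/2)^n}{n\,n!}\neq0 .
\]
The frequencies are analytic in $(V_0,\Lambda)$. Equations~(\ref{weakrate}) and (\ref{dipole}) thus show that $\gamma_p>0$ for every mode, for almost all parameters.

The result has several limitations. The exponent $\kappa$ given by our estimates is small, and we have not reached the whole condensed range $T\ln T\ll N$. The constants depend on the gaps $\Delta_q$, so the convergence is not claimed to be uniform near a laser-tuned resonance or in the Thomas-Fermi limit. Attractive interactions are not treated. Finally, $\tau\to\infty$ is taken after $N\to\infty$: the rate $\gamma_p$ governs the tail, and the first stage of the decay requires the full product (\ref{Phi}). For these reasons we make no comparison with existing experiments.

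In conclusion, the confined modes of a 1D condensate are generically protected from Landau and Beliaev decay, and yet they are exponentially damped in the thermal regime. The rate follows from the dependence of the mode frequency on the atom number. Both quantities can be measured independently, which would test Eq.~(\ref{rate}) without any fitted width.

\appendix

\section{Amplitudes and level spacing}
\label{app:levels}

\textit{Bounds.} The numbers $\omega_q^2$ are the eigenvalues of $L_-^{1/2}(L_-+2\mathcal K)L_-^{1/2}$ on the range of $P_\perp$. This operator lies between $L_-^2$ and $(L_-+\|\mathcal K\|)^2$, and $L_--h_0$ is bounded. The min-max principle in each parity class gives $\omega_q=q+O(1)$.

By Eq.~(\ref{BdG}), $\|v_q\|\le\|\mathcal K\|\|u_q\|/\omega_q$. Hence $\|v_q\|\lesssim1/q$, $\|u_q\|\to1$, and
\[
\|(h_0-q)u_q\|+\|(h_0+q)v_q\|\lesssim1 .
\]
The Hermite bound~\cite{AW} $|\phi_n(x)|\lesssim[(n+1)^{1/3}+|x^2-2n-1|]^{-1/4}$ implies $|\phi_n(x)|\lesssim\min\{1,(1+|x|)^{1/3}(n+1)^{-1/4}\}$. Expanding in the $\phi_n$ and using the Cauchy-Schwarz inequality, we get
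\begin{equation}
|u_i(x)|\lesssim\min\{1,(1+|x|)^{1/3}|i|^{-1/4}\},\qquad \|h_0^{1/2}u_i\|\lesssim|i|^{1/2},\qquad \sum_i|\langle f|u_i\rangle|^2\lesssim\|f\|^2 .
\label{ubound}
\end{equation}
The last inequality expresses the boundedness of the Bogoliubov transformation.

\textit{High frequencies.} Let $\nu=(1-V_0)/2-\mu$. By Eq.~(\ref{ubound}), $\|\psi_0^2u_q\|\to0$, so in norm
\[
(h_0-\tfrac12+\nu-\omega_q)u_q=\tfrac12V_0\cos(2\alpha x)\,u_q+o(1).
\]
The components of $u_q$ with $|n-q|>n_0$ have total norm $O(1/n_0)$. At fixed $n-n'$, the element $\langle\phi_n|\cos2\alpha x|\phi_{n'}\rangle$ is a Laguerre function of size $O(n^{-1/4})$. Therefore $(n+\nu-\omega_q)\langle\phi_n|u_q\rangle\to0$ at each fixed $n-q$. It follows that, for an integer $n(q)$,
\begin{equation}
u_q=\pm\phi_{n(q)}+o(1),\qquad \omega_q=n(q)+\nu+o(1).
\label{accum}
\end{equation}
Distinct large $q$ have distinct $n(q)$, because the corresponding $u_q$ are asymptotically orthogonal.

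\textit{Analyticity.} Equation~(\ref{BdG}) is equivalent to $L_+f=\omega g$, $L_-g=\omega f$, where $f=u+v$ and $g$ differs from $u-v$ by a multiple of $\psi_0$. With $f=\psi_0f_1$ and $g=-\psi_0f_2$, this system reads
\[
(\psi_0^2f_1')'=4\Lambda\psi_0^4f_1+2\omega\psi_0^2f_2,\qquad(\psi_0^2f_2')'=2\omega\psi_0^2f_1 .
\]
The solutions of a given parity form a two-dimensional space. Take the one whose only non-zero datum at the origin is $f_1(0)=1$ (even case) or $f_1'(0)=1$ (odd case). Then $f_1$, $f_2$, $\psi_0^2f_1'$ and $\psi_0^2f_2'$ are non-decreasing for $x>0$, and $|g|\gtrsim\psi_0\int_1^x\psi_0^{-2}$. The right side is the growing solution of $L_-g=0$, so $g\notin L^2$.

Each frequency is thus simple within its parity class. The implicit function theorem makes $\psi_0$ and $\mu$ analytic in $(V_0,\Lambda)$ for $\Lambda\ge0$. By perturbation theory for simple eigenvalues,~\cite{Kato} every $\omega_q$ is analytic as well.

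\textit{Proof of (i) and (ii).} We use the accumulation of the frequencies modulo integers, an idea also used in normal-form theory.~\cite{BG} Suppose that $\Delta_q=0$. Choose a minimizing sequence in Eq.~(\ref{gap}) along which each index is constant or diverges.

If no index diverges, there is an exact non-trivial resonance. A single index cannot diverge alone. If two or three diverge, Eq.~(\ref{accum}) shows that one of the numbers
\begin{equation}
\omega_q,\qquad\omega_q\pm\nu,\qquad\omega_q-\omega_i\quad(i\ne q)
\label{list}
\end{equation}
is an integer. The case $i=q$ does not occur, since $\omega_j+\omega_k\to0$ forces $k=-j$, and such triples are omitted. These are countably many analytic conditions, so it suffices to show that none holds identically.

At $V_0=0$, first-order perturbation theory gives~\cite{TG}
\begin{equation}
\omega_q=q+\frac{\Lambda\eta_q}{\sqrt{2\pi}}+O(\Lambda^2),\qquad \eta_q=2\binom{2q}{q}4^{-q}-1,\qquad \nu=-\frac{\Lambda}{\sqrt{2\pi}}+O(\Lambda^2).
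\label{weak}
\end{equation}
Here $\eta_1=0$, and $\eta_q$ decreases strictly to $-1$. Since $(1+\eta_{q+1})/(1+\eta_q)=(2q+1)/(2q+2)$, the reduced denominators of the $\eta_q$ are strictly increasing powers of two.

A non-trivial resonance that holds at $\Lambda=0$ has the form $q_1+q_2=q_3$, $q_1+q_2+q_3=q_4$, or $q_1+q_2=q_3+q_4$ with different pairs on the two sides. In each case the largest label occurs exactly once. The corresponding combination of the $\eta$'s cannot vanish, so the resonance is lifted at first order in $\Lambda$.

The numbers (\ref{list}) also have non-zero $\Lambda$-derivatives, except for $\omega_1$ and $\omega_1-\omega_{-1}=2\omega_1$. These exceptions concern only $q=1$, which proves (ii). At $V_0=\Lambda=0$ one has $\partial\omega_1/\partial V_0=\alpha^2e^{-\alpha^2}\ne0$, which proves (i).

\section{Matrix elements}
\label{app:matrix}

From Eq.~(\ref{symbols}),
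\[
A_{ijk}=\Lambda\!\int\!\psi_0(u_i+v_i)(u_jv_k+v_ju_k)-F_i\varrho_{jk}+\text{cyclic permutations}.
\]
The orthogonality relations give $\varrho_{jk}=\delta_{j,-k}+\varrho'_{jk}$, where $\varrho'_{jk}$ is twice an overlap containing $v_{|j|}$. Hence $\sum_k\varrho_{jk}'^2\lesssim j^{-2}$. By Eq.~(\ref{ubound}), $|F_j|\lesssim|j|^{-1/4}$, $\sum_jF_j^2<\infty$, and $\|\psi_0u_{\pm p}u_j\|\lesssim|j|^{-1/4}$. Summing over $k$ with the last inequality of Eq.~(\ref{ubound}), we find
\begin{equation}
A_{-p,j,k}=-F_p\,\delta_{j,-k}+A'_{jk},\qquad\sum_kA_{jk}'^2\lesssim|j|^{-1/2}.
\label{Abound}
\end{equation}
All vertices are uniformly bounded. If $\Delta_p>0$, the sums in Eq.~(\ref{chi}) therefore converge absolutely, uniformly in $q$.

Let $q\to\infty$ in Eq.~(\ref{chi}). The term $r=q$ of the first fraction is $A_{-p,-q,q}^2/\omega_p$, and it is cancelled exactly by the term $r=-q$ of the second. By Eq.~(\ref{Abound}), the remaining terms of these two fractions add up to $O(q^{-1/2}/\Delta_p)$.

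Next, Eq.~(\ref{ubound}) gives, uniformly in $r$,
\begin{align*}
A_{-q,q,r}&=-F_r+O(q^{-1/2})+O(q^{-1/4})\,\delta_{|r|,q},\\
D_{-p,p,q,-q}&=-J_{p,-p}+\Lambda I\varrho_{p,-p}+O(q^{-1/2}).
\end{align*}
Since $\sum_r|A_{-p,p,r}/\omega_r|<\infty$, we obtain
\begin{equation}
\chi_{pq}=-J_{p,-p}+\Lambda I\varrho_{p,-p}+\sum_r\frac{A_{-p,p,r}F_r}{|\omega_r|}+O(q^{-1/2}).
\label{chiinf}
\end{equation}

To identify this limit, consider the Gross-Pitaevskii flow for fields of squared norm $1+\zeta$. By rescaling, its normal frequencies are $\omega_q((1+\zeta)\Lambda)$. Up to a global phase, the field is $(1+\zeta-\varrho)^{1/2}\psi_0+w$, and $w$ is a canonical coordinate. Apart from a constant, the energy is
\[
\sum_q\omega_q|b_q|^2+\mathcal E_3+\zeta\,(F+J-\Lambda I\varrho)+O(w^4,\zeta w^3,\zeta^2).
\]
Its minimum lies at $b_r=-\zeta F_r/|\omega_r|+O(\zeta^2)$. The first-order change of $\omega_p$ is the change of the coefficient of $|b_p|^2$ in the expansion about this minimum. Thus
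\[
\Lambda\,\partial_\Lambda\omega_p=J_{p,-p}-\Lambda I\varrho_{p,-p}-\sum_r\frac{A_{-p,p,r}F_r}{|\omega_r|}.
\]
Comparison with Eq.~(\ref{chiinf}) proves Eq.~(\ref{limit}).

\section{Many-body estimates}
\label{app:many}

\textit{Excitation Hamiltonian.} With $W(x,x')=\delta(x-x')-\psi_0^2(x)-\psi_0^2(x')+I$, one has
\[
H_N=N\left(\mu-\tfrac12\Lambda I\right)+\sum_j(L_-)_j+g_1\sum_{j<k}W(x_j,x_k).
\]
The excitation map~\cite{LNSS} is a unitary onto the sectors $\mathcal N\le N$ of the Fock space of the $a_x$. It replaces $a^\dagger(f)a(\psi_0)$ by $a^\dagger(f)\sqrt{N-\mathcal N}$ for $f\perp\psi_0$. As in Ref.~[\onlinecite{BPS}], the last two terms of $H_N$ become
\begin{equation}
d\Gamma(L_-)+g_1\Big[(N-\mathcal N)K_1+\Big(K_2\sqrt{(N-\mathcal N)(N-\mathcal N-1)}+K_3\sqrt{N-\mathcal N}+{\rm h.c.}\Big)+K_4\Big].
\label{exact}
\end{equation}
Here $d\Gamma$ denotes second quantization, and
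\begin{align*}
K_1&=\int\psi_0^2\,a^\dagger a, & K_3&=\int\psi_0\,a^\dagger a^\dagger a-a^\dagger(P_\perp\psi_0^3)\,\mathcal N,\\
K_2&=\tfrac12\int\psi_0^2\,a^\dagger a^\dagger, & K_4&=\tfrac12\int a^\dagger a^\dagger aa-(\mathcal N-1)K_1+\tfrac12I\mathcal N(\mathcal N-1).
\end{align*}
Expanding the square roots gives Eq.~(\ref{expansion}), with
\begin{gather*}
H_0=d\Gamma(L_-)+\Lambda(K_1+K_2+K_2^\dagger)-E_0,\qquad H_3=\Lambda(K_3+K_3^\dagger),\\
H_4=\Lambda\left\{K_4-(\mathcal N-1)K_1-\left[K_2(\mathcal N-\tfrac12)+{\rm h.c.}\right]\right\}.
\end{gather*}

The constant $E_0$ sets the ground energy of $H_0$ to zero. We use Theorems 1 and 2 of Ref.~[\onlinecite{NNS}]. They diagonalize a quadratic Hamiltonian with one-body part $\mathsf h\ge{\rm const}>0$ and pairing $\mathcal K$ by a bounded, unitarily implemented Bogoliubov transformation, provided $\|\mathsf h^{-1/2}\mathcal K\mathsf h^{-1/2}\|<1$ and $\mathcal K\mathsf h^{-1/2}$ is Hilbert-Schmidt. Both conditions hold for $\mathsf h=L_-+\mathcal K$, because $L_-$ has a gap on the range of $P_\perp$ and $\sum_n\|\psi_0^2\phi_n\|^2/(n+1)<\infty$.

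Let $\mathcal T=d\Gamma(P_\perp h_0P_\perp)\ge\mathcal N/2$. We define $\mathbb H$ as Eq.~(\ref{exact}) minus $E_0$ for $\mathcal N\le N$, and as $\mathcal T$ for $\mathcal N>N$. All these operators are understood as quadratic forms. We use the norms
\[
\|\Psi\|_m=\|(\mathcal N+1)^m(\mathcal T+1)^{1/2}\Psi\| .
\]

\textit{Form bounds.} Replace $\delta$ by its part with wave numbers $|k|\ge k_0$, and form $W$ with the corresponding mean-field subtractions. A momentum transfer larger than $k_0$ requires one of the two relative momenta to exceed $k_0/2$. Since $\int_{|k|\ge k_0/2}|\hat f|\lesssim(1+k_0)^{-1/2}\|f\|_{H^1}$, this $W$ is bounded as a two-body form by $C(1+k_0)^{-1/2}(h_0\otimes1+1\otimes h_0)$. The $K_n$ are second quantizations of blocks of $W$, so the Cauchy-Schwarz inequality gives
\begin{equation}
|\langle\Psi'|K_n\Psi\rangle|\lesssim(1+k_0)^{-1/2}\|\Psi'\|_0\|\Psi\|_{m},\qquad m=0,0,\tfrac12,1\ \text{ for }\ n=1,2,3,4 .
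\label{Kbound}
\end{equation}
The same holds for the adjoints. With $k_0=0$ it applies to the full interaction.

As $\mathcal N\le N$ in Eq.~(\ref{exact}), the part $|k|\ge k_0$ of the interaction is bounded by $C(1+k_0)^{-1/2}(\mathcal T+1)$. The part $|k|<k_0$ is a bounded potential of positive type. For it, $\sum_{j,k}W(x_j,x_k)\ge0$ when the diagonal terms are included, so it contributes at least $-Ck_0$. Since $d\Gamma(L_-)\gtrsim\mathcal T$, a large fixed $k_0$ gives
\begin{equation}
\mathcal T+1\lesssim\mathbb H+C\lesssim\mathcal T+1 .
\label{coercive}
\end{equation}
Letting $N\to\infty$ gives the same inequalities for $H_0$.

We say that a form $S$ has \textit{size} $z$ if it changes $\mathcal N$ by a bounded amount and $|\langle\Psi'|S\Psi\rangle|\lesssim z\|\Psi'\|_0\|\Psi\|_m$ for an absolute $m$. The weight $m$ can then be placed on either vector. By Eq.~(\ref{Kbound}) and Taylor's formula, $H_3$ and $H_4$ have size $1$, $\mathbb H-H_0$ has size $\lambda$, and $R$ has size $\lambda^3$. In the sectors $\mathcal N\ge N-2$ this follows from $\lambda^2(\mathcal N+1)\gtrsim1$. By Eq.~(\ref{ubound}), multiplication by $b_i$ increases the size by at most a factor $|i|^{1/2}$.

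\textit{Low-energy states.} Put $E=N^{3\kappa}$, and let $M\gg E$ be a power of $E$ to be chosen. For fixed $a\ge1$, let $\Pi_a$ and $P_a$ be the spectral projectors of $\mathbb H$ and $H_0$ on energies at most $aE$. Below, $c$ denotes an absolute exponent that may be increased finitely many times, and
\begin{equation}
\epsilon=E^c\left(M^{-1/4}+\lambda^{1/8}M^c\right).
\label{eps}
\end{equation}

On the range of $\Pi_a$ or $P_a$ we have, for integer $m$,
\begin{equation}
\|\Psi\|_m\lesssim(aE)^{m+1/2}\|\Psi\| .
\label{moments}
\end{equation}
Moment bounds of this kind are standard,~\cite{BPS} and the proof for the contact interaction is short. The case $m=0$ is Eq.~(\ref{coercive}). Let $H'$ be $\mathbb H+C$ or $H_0+C$, and let $\mathcal M=(\min\{\mathcal N,n\}+1)^m$. The form $H'$ changes $\mathcal N$ by at most two, and each of its five components is bounded by $C(\mathcal T+1)$. Hence
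\[
\|\mathcal M\Psi\|_0^2\lesssim\left|\langle\mathcal M\Psi|(\mathcal MH'+[H',\mathcal M])\Psi\rangle\right|\lesssim\|\mathcal M\Psi\|_0\left(\|H'\Psi\|_{m-1}+\|\Psi\|_{m-1}\right).
\]
The vector $H'\Psi$ lies in the same spectral subspace as $\Psi$. Letting $n\to\infty$ proves Eq.~(\ref{moments}) by induction, with constants that do not depend on the energy.

The operator $U=(1-P_{2a})\Pi_a$ satisfies
\[
U=H_0^{-1}\left[U\mathbb H-(1-P_{2a})(\mathbb H-H_0)\Pi_a\right].
\]
After multiplication by $(H_0+1)^{1/2}$, the first term on the right has at most half the norm of the left side. The second is $O(\lambda E^c)$ by Eq.~(\ref{moments}). The roles of $\mathbb H$ and $H_0$ can be exchanged, so
\begin{equation}
\|(1-P_{2a})\Pi_a\Psi\|_0+\|(1-\Pi_{2a})P_a\Psi\|_0\lesssim\lambda E^c\|\Psi\| .
\label{proj}
\end{equation}

Let $\mathcal O$ be a product of at most three factors. Each factor is either $b_i$ with fixed $i$, or $x_0+\sum_qx_qn_q$ with bounded $x_q$ and $|x_0|\lesssim E$. Since $\sum_q\|v_q\|^2<\infty$, we have $\|\mathcal O\Psi\|\lesssim E^c\|(\mathcal N+1)^c\Psi\|$. Also, $\mathcal O$ maps the range of $P_{2a}$ into that of $P_{3a}$. Interpolating between Eqs.~(\ref{moments}) and (\ref{proj}) by the Cauchy-Schwarz inequality gives
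\begin{equation}
\|\mathcal O(1-P_{2a})\Pi_a\|+\|(1-\Pi_{6a})\mathcal O\Pi_a\|\lesssim\epsilon .
\label{insert}
\end{equation}

\textit{Gibbs state.} Let $\rho$ and $\rho_0$ be the Gibbs states of $\mathbb H$ and $H_0$, with $1\le T\le E^{1/3}$. By Eq.~(\ref{coercive}) and the min-max principle, ${\rm Tr}\,\rho\,e^{\mathbb H/2T}\le e^{CT}$, and likewise for $\rho_0$. Energies above $E$ thus have weight $O(e^{-E^{2/3}/4})$. The same is true, up to powers of $E$, with any fixed power of $\mathcal N$ inserted.

In particular, the sectors $\mathcal N>N$ do not affect $G_p$. Nor does the difference between $b_p$ and its $N$-particle representative, which is bounded by $C\lambda^2(\mathcal N+1)^{3/2}$.

The relative entropies satisfy
\[
S(\rho\|\rho_0)+S(\rho_0\|\rho)=T^{-1}{\rm Tr}\,(\rho_0-\rho)(\mathbb H-H_0)\lesssim\lambda E^c .
\]
The Powers-St\o rmer and Pinsker inequalities give $\|\rho^{1/2}-\rho_0^{1/2}\|_{\rm HS}^4\le\|\rho-\rho_0\|_{\rm tr}^2\le2S(\rho\|\rho_0)$, in the Hilbert-Schmidt and trace norms. Put $\xi=\Pi_1\rho^{1/2}$. One more interpolation with Eq.~(\ref{moments}) yields
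\begin{equation}
\|\mathcal O(\xi-\rho^{1/2})\|_{\rm HS}+\|\mathcal O(\xi-\rho_0^{1/2})\|_{\rm HS}\lesssim\epsilon .
\label{gibbs}
\end{equation}

\section{Equation of motion}
\label{app:motion}

\textit{Dressed operator.} Let $\Delta_p>0$. In normal order with respect to the $b$'s,
\[
H_3=\tfrac16\sum A_{ijk}:\!b_ib_jb_k\!:+\sum\ell_ib_i .
\]
The $\ell_i$ are real, and $\sum\ell_i^2/|\omega_i|<\infty$ by the form bound applied to the vacuum of $H_0$. Similarly, $H_4$ consists of the vertex $D$, a real quadratic part and a constant. All coefficients with indices at most $M$ in modulus are $O(M^c)$.

For a normal-ordered polynomial $S$, let $S_\le$ be the part with all indices at most $M$ in modulus, and let $S_>=S-S_\le$. Define
\[
O_1=\frac12\sum_{|i|,|j|\le M}\frac{A_{-p,i,j}:\!b_ib_j\!:}{\omega_p-\omega_i-\omega_j}+\frac{\ell_{-p}}{\omega_p},\qquad S=[O_1,H_3]+[b_p,H_4].
\]
Since $[b_i,H_0]=\omega_ib_i$, we have $[O_1,H_0]-\omega_pO_1=-[b_p,H_3]_\le$.

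The polynomial $S$ has only linear and cubic terms. By Eq.~(\ref{gap}), each of its monomials has a frequency at distance at least $\Delta_p$ from $\omega_p$, except for $b_p$ and $n_qb_p$. These exceptional terms of $S_\le$ form $X_p^Mb_p$, with $X^M_p=\sigma_p+\sum_{q\le M}\chi^M_{pq}n_q$.

A single contraction between $O_1$ and $H_3$ produces $n_qb_p$ when the uncontracted index of $O_1$ is $-q$, $q$ or $p$. These three choices give the three fractions of Eq.~(\ref{chi}), and $[b_p,H_4]$ gives $D$. Hence $\chi^M_{pq}$ is Eq.~(\ref{chi}) with $|r|\le M$.

The constant $\sigma_p$ is the coefficient of $n_p$ in the quadratic part of $H_4$, plus
\[
-\sum_{|r|\le M}\frac{A_{-p,p,r}\ell_r}{|\omega_r|}+\frac12\sum_{0<i,j\le M}\left[\frac{A_{-p,i,j}^2}{\omega_p-\omega_i-\omega_j}-\frac{A_{-p,-i,-j}^2}{\omega_p+\omega_i+\omega_j}\right].
\]
It is real, and bounded uniformly in $M$ by Eq.~(\ref{Abound}). The same bound gives $|\chi^M_{pq}-\chi_{pq}|\lesssim M^{-1/2}$ for $q\le M/2$, while both coefficients are bounded for all $q$. So $X_p^M-X_p$ has size $M^{-1/2}$.

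Let $O_2$ be the sum of the remaining monomials of $S_\le$, each divided by $\omega_p$ minus its frequency. Then $B_p=b_p+\lambda O_1+\lambda^2O_2$ obeys the identity
\begin{align}
[B_p,\mathbb H]-\omega_pB_p-\lambda^2X_pb_p={}&\lambda[b_p,H_3]_>+\lambda^2S_>+\lambda^2(X_p^M-X_p)b_p\nonumber\\
&+\lambda^3\left([O_1,H_4]+[O_2,H_3]\right)+\lambda^4[O_2,H_4]+[B_p,R].
\label{defect}
\end{align}
The second line has size $\lambda^3M^c$, and $S_>$ has size $M^c$.

For the first term on the right we need a better bound. By Eq.~(\ref{Abound}), $[b_p,H_3]_>$ is the sum of $-F_p\sum_{q>M}n_q$, which has size $1/M$, and of terms $A'_{jk}:\!b_jb_k\!:$ with $|j|>M$. Let $b_{|j|}$ act on one of the two vectors and apply the Cauchy-Schwarz inequality. These terms then have size
\[
\Big(\sum_{|j|>M}\sum_kA_{jk}'^2/|\omega_j|\Big)^{1/2}\lesssim M^{-1/4}.
\]

Both $[b_p,H_3]_>$ and $S_>$ vanish between two projectors $P_{2a}$, because modes above $M$ are empty there. Between two projectors $\Pi_a$, each therefore gains a factor $\lambda E^c$ by Eq.~(\ref{proj}). Writing $\widehat S=\Pi_aS\Pi_a$ for any $S$, we conclude that
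\begin{equation}
\big\|[\widehat B_p,\mathbb H]-\omega_p\widehat B_p-\lambda^2\widehat{X_pb_p}\big\|\lesssim\lambda^2\epsilon,\qquad\|\widehat B_p-\widehat b_p\|\lesssim\epsilon .
\label{ladder}
\end{equation}
This is the precise form of Eq.~(\ref{motion}).

For $V_0=0$, the dipole mode has $\Delta_1=0$, and we take instead $B_1=(2N)^{-1/2}\sum_j(x_j+\partial_j)$. It satisfies $[B_1,H_N]=B_1$ exactly. In this case $u_1=(x\psi_0-\psi_0')/\sqrt2$ and $v_1=-(x\psi_0+\psi_0')/\sqrt2$, so $B_1-b_1$ has size $\lambda$. Equation~(\ref{ladder}) then holds with $X_1=0$. For non-resonant parameters it is thus available for every mode.

\textit{Conservation of the populations.} From now on $|\tau|\le s$, so that $\lambda^2|t|\le s/T\le s$. Terms $O(\epsilon)$ may depend on $Q$ and $s$. Equation~(\ref{ladder}) for the mode $q$, with the projector $\Pi_{6a}$, gives
\[
[\widehat B_q^\dagger\widehat B_q,\mathbb H]=\lambda^2\left(\widehat b_q^{\,\dagger}\,\widehat{X_qb_q}-\widehat{b_q^\dagger X_q}\,\widehat b_q\right)+O(\lambda^2\epsilon).
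\]
Between two projectors $\Pi_a$, the inner projectors can be removed by Eq.~(\ref{insert}). Both products then equal $b_q^\dagger X_qb_q$, and they cancel. In the same way $\widehat B_q^\dagger\widehat B_q$ can be replaced by $n_q$. Integrating in time,
\begin{equation}
\|\Pi_a[n_q(t)-n_q]\Pi_a\|=O(\epsilon),\qquad q\le Q .
\label{conserved}
\end{equation}

\textit{Correlation function.} Write $b_p^\dagger X_p=(Z+Y)b_p^\dagger$, where
\[
Z=\sigma_p-\chi_{pp}+\sum_{q\le Q}\chi_{pq}n_q+\sum_{q>Q}\chi_{pq}f_q,\qquad Y=\sum_{q>Q}\chi_{pq}(n_q-f_q).
\]
Let hats refer to $\Pi_6$, and set $\mathcal F(t)=\widehat B_p^\dagger(t)\xi$. In the Hilbert-Schmidt norm, $\mathcal F(t)=b_p^\dagger(t)\xi+O(\epsilon)$. Equation~(\ref{conserved}) gives $\widehat Z(t)=\widehat Z+O(\epsilon)$. Together with Eq.~(\ref{insert}) and the adjoint of Eq.~(\ref{ladder}), this yields
\[
\dot{\mathcal F}=i(\omega_p+\lambda^2\widehat Z)\mathcal F+i\lambda^2(\Pi_6Yb_p^\dagger)(t)\,\xi+O(\lambda^2\epsilon).
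\]

Since $\xi$ commutes with $\mathbb H$, the norm of the middle term does not depend on $t$. By Eq.~(\ref{gibbs}) it is at most $\lambda^2[\|Yb_p^\dagger\rho_0^{1/2}\|_{\rm HS}+O(\epsilon)]$. The populations are independent in $\rho_0$, and $f_q(f_q+1)\le T^2/\omega_q^2$. Therefore
\[
\|Yb_p^\dagger\rho_0^{1/2}\|_{\rm HS}^2=(f_p+1)\sum_{q>Q}\chi_{pq}^2f_q(f_q+1)\le C(f_p+1)\frac{T^2}{Q},
\]
with $C$ independent of $Q$.

We integrate the equation for $\mathcal F$ by Duhamel's formula, using that $\widehat Z$ is self-adjoint. In the result $\widehat Z$ can be replaced by $Z$. Indeed, $b_p^\dagger\xi=P_3b_p^\dagger\xi+O(\epsilon)$, the operator $Z$ commutes with $P_3$, and $\|(\widehat Z-Z)P_3\|=O(\epsilon)$ by Eq.~(\ref{proj}). Using Eq.~(\ref{gibbs}) again,
\begin{equation}
\left\|b_p^\dagger(t)\rho^{1/2}-e^{i(\omega_p+\lambda^2Z)t}\,b_p^\dagger\rho_0^{1/2}\right\|_{\rm HS}\le Cs\sqrt{\frac{f_p+1}{Q}}+O(\epsilon).
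\label{vector}
\end{equation}

Now take the scalar product with $b_p^\dagger\rho^{1/2}=b_p^\dagger\rho_0^{1/2}+O(\epsilon)$ and divide by $\langle b_pb_p^\dagger\rangle=f_p+1+O(\epsilon)$. The remaining trace is a product of geometric series,
\[
\frac{{\rm Tr}\,\rho_0\,b_pe^{-i\lambda^2Zt}b_p^\dagger}{f_p+1}=e^{-i\lambda^2t\left(\sigma_p+\sum_{q>Q}\chi_{pq}f_q\right)}\prod_{q\le Q}\left[1+f_q(1-e^{-i\theta_q})\right]^{-m_q}.
\]
This gives Eq.~(\ref{finiteQ}), with the remainder $O(\epsilon)$.

Finally, $c$ depends only on the degrees of the polynomials used above. In Eq.~(\ref{eps}) choose $M=E^{4(c+1)}$, and then take $\kappa$ so small that $\lambda^{1/8}M^cE^c\lesssim1/E$. Then $\epsilon\lesssim N^{-3\kappa}\to0$, which completes the proof.

\begin{thebibliography}{99}
\bibitem{Mewes} M.-O. Mewes \textit{et al.}, Phys. Rev. Lett. \textbf{77}, 988 (1996).
\bibitem{Jin} D. S. Jin \textit{et al.}, Phys. Rev. Lett. \textbf{78}, 764 (1997).
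\bibitem{Beliaev} S. T. Beliaev, Sov. Phys. JETP \textbf{7}, 299 (1958).
\bibitem{PS} L. P. Pitaevskii and S. Stringari, Phys. Lett. A \textbf{235}, 398 (1997).
\bibitem{DP} J. Derezi\'nski and L. Pettinari, arXiv:2602.07701.
\bibitem{Fedichev} P. O. Fedichev, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. \textbf{80}, 2269 (1998).
\bibitem{Arahata} E. Arahata and T. Nikuni, arXiv:0710.4610.
\bibitem{Ruostekoski} J. Ruostekoski and L. Isella, Phys. Rev. Lett. \textbf{95}, 110403 (2005).
\bibitem{Bayocboc} F. A. Bayocboc, Jr. and K. V. Kheruntsyan, arXiv:2207.00209.
\bibitem{TG} C. Trallero-Giner, D. G. Santiago-P\'erez, M.-C. Chung, G. E. Marques, and R. Cipolatti, arXiv:1503.08884.
\bibitem{Pit} L. P. Pitaevskii, Phys. Lett. A \textbf{229}, 406 (1997).
\bibitem{Graham} R. Graham \textit{et al.}, arXiv:cond-mat/9612060.
\bibitem{Sinatra} A. Sinatra, Y. Castin, and E. Witkowska, Phys. Rev. A \textbf{75}, 033616 (2007).
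\bibitem{KC} A. B. Kuklov and N. Chencinski, arXiv:cond-mat/9712287.
\bibitem{GS} P. Grech and R. Seiringer, Commun. Math. Phys. \textbf{322}, 559 (2013).
\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. \textbf{68}, 413 (2015).
\bibitem{BPS} L. Bo{\ss}mann, S. Petrat, and R. Seiringer, Forum Math. Sigma \textbf{9}, e28 (2021).
\bibitem{BMT} D. Bambusi, A. Maiocchi, and L. Turri, arXiv:1805.10072.
\bibitem{Suto} A. S\"ut\H{o}, arXiv:cond-mat/0311658.
\bibitem{Giraud} O. Giraud, A. Grabsch, and C. Texier, arXiv:1802.02555.
\bibitem{AW} R. Askey and S. Wainger, Amer. J. Math. \textbf{87}, 695 (1965).
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap. VII.
\bibitem{BG} J. Bernier and B. Gr\'ebert, J. \'Ec. polytech. Math. \textbf{9}, 681 (2022); C. Abou Khalil, arXiv:2211.13076.
\bibitem{NNS} P. T. Nam, M. Napi\'orkowski, and J. P. Solovej, J. Funct. Anal. \textbf{270}, 4340 (2016).
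\end{thebibliography}

\end{document}
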